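\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{Lconj}[Lthm]{Conjecture}
\newtheorem{Lcor}[Lthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Alb}{Alb}

\title{Kotschick's conjecture for 4-folds without rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F45. Secondary: 14J35, 14D06, 32S30.}

\begin{document}

\begin{abstract}
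Kotschick conjectured that a compact K\"ahler manifold fibers over the circle exactly when it has a holomorphic $1$-form without zeros. This is true up to dimension $3$ and false from dimension $5$ on. We prove it for smooth projective $4$-folds containing no rational curves. On such a $4$-fold we show that the cohomology rings of the finite \'etale covers determine which $1$-forms have zeros. In particular, no Kobayashi hyperbolic projective $4$-fold fibers over the circle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A holomorphic $1$-form without zeros restricts both the geometry and the topology of a smooth projective variety $X$. On the geometric side, $X$ is not of general type by a theorem of Popa and Schnell \cite{PS14}, and there are classification results in dimension $3$ \cite{HS21} and, when the Albanese variety has no elliptic factor, in dimension $4$ \cite{Chu25}. On the topological side, $X$ is a $C^\infty$ fiber bundle over the circle. Kotschick proposed that this last property is also sufficient.

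\begin{Lconj}[\cite{Kot22}]\label{conj}
A compact K\"ahler manifold fibers smoothly over the circle if and only if it carries a holomorphic $1$-form without zeros.
\end{Lconj}

Schreieder \cite{Sch21} introduced a third condition. We call $\omega \in H^0(X,\Omega^1_X)$ \emph{cohomologically nonvanishing} if, for every connected finite \'etale cover $\tau : X' \to X$, the complex
\[ 0 \to H^0(X',\CC) \xrightarrow{\tau^*\omega\wedge} H^1(X',\CC) \xrightarrow{\tau^*\omega\wedge} H^2(X',\CC) \to \cdots \]
is exact. Forms without zeros have this property \cite{GL87}. Schreieder showed that if $X$ fibers over the circle then some form has it, and he asked whether such a form must be free of zeros. This approach proved Conjecture~\ref{conj} for surfaces \cite{Sch21} and for $3$-folds \cite{HS21, Pie25}. Schreieder and Yang \cite{SY} proved it when the Albanese torus is simple and $b_1(X) \ge 2\dim X - 2$.

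Recently, Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSWa} found a counterexample in dimension $5$; see also \cite{CKSWb}. It comes from a morphism to $\PP^1$ with simply connected fibers which is a homotopy fiber bundle but is not smooth. Their construction is a blowup. They leave dimension $4$ open, and they ask whether the conjecture holds when $K_X$ is nef and whether a variety of general type can fiber over the circle. We answer these questions, and Schreieder's, for $4$-folds without rational curves. No assumption is made on the Albanese variety or on the fundamental group.

\begin{Lthm}[=Theorem~\ref{thm:main}]\label{intro:main}
Let $X$ be a smooth projective $4$-fold containing no rational curve. A holomorphic $1$-form $\omega$ on $X$ has no zeros if and only if it is cohomologically nonvanishing. When this holds, either $K_X$ is torsion, or a finite \'etale cover of $X$ is an abelian scheme on whose fibers $\omega$ is nonzero.
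\end{Lthm}

\begin{Lcor}[=Corollary~\ref{cor:main}]\label{intro:cor}
\leavevmode
\begin{enumerate}
\item Conjecture~\ref{conj} holds for smooth projective $4$-folds without rational curves.
\item A Kobayashi hyperbolic smooth projective $4$-fold does not fiber over the circle.
\item Let $g : Y \to \PP^1$ be a morphism from a smooth projective $4$-fold whose fibers are simply connected and contain no rational curves. If every $R^ig_*\Q$ is a local system, then $g$ is smooth.
\end{enumerate}
\end{Lcor}

The essential case is that of general type. In dimension $3$, Miyaoka's inequality gives $\chi(X,\cO_X) \neq 0$ when $K_X$ is ample, and this rules out a fibration over the circle. That argument is not available in dimension $4$. We show instead that the zeros supplied by \cite{PS14} are visible in cohomology. Write $\phi_t$ for the vanishing cycle functor of a function $t$.

\begin{Lthm}[=Theorem~\ref{thm:local}]\label{intro:local}
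Let $t$ be a regular function with reduced zero divisor $U_0$ on a smooth quasi-projective $4$-fold $U$. Suppose that the critical locus $Z$ of $t$ is nonempty, projective, and contained in $U_0$. If $K_U|_Z$ is ample and $Z$ contains no rational curve, then $H^*(Z,\phi_t\Q) \neq 0$.
\end{Lthm}

Ampleness cannot be weakened to nefness, since \cite[\S 2]{CKSWa} contains examples where $Z$ is an elliptic curve, $K_U|_Z$ is torsion, and the vanishing cohomology is zero. Theorem~\ref{intro:local} also proves the smoothness conjecture of Fern\'andez de Bobadilla and Koll\'ar \cite{FdBK12} for algebraic families of canonically polarized $3$-folds without rational curves (Corollary~\ref{cor:BK}).

To prove Theorem~\ref{intro:local}, we observe that one Hodge-theoretic piece of the vanishing cycles is the restriction of $K_U$ to a subscheme $Z'$. In the main case $Z'$ is a union of log canonical centers. We show that $\chi(Z',K_U) > 0$ by a Riemann--Roch computation, in which the negative terms are controlled by the fact that $Z'$ has embedding dimension at most $4$.

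We do not settle Conjecture~\ref{conj} for all $4$-folds. Rational curves contribute further negative terms to this computation, and the case of $4$-folds containing them remains open.

\medskip
\noindent\textbf{Conventions.} All varieties are complex. A \emph{rational curve} is the image of a nonconstant morphism from $\PP^1$. On a normal surface we use Mumford's pullback and intersection numbers. We write $e(S,x)$ for the embedding dimension of a scheme $S$ at a point $x$.

\section{Vanishing Cycles and Cohomologically Nonvanishing $1$-Forms}

\subsection{Reduction to a local problem}

In this subsection $X$ is a smooth projective variety of dimension at least $2$ with a cohomologically nonvanishing form $\omega$, and $a : X \to A$ is its Albanese map. Exactness in degree $0$ says that $\omega \neq 0$. The next two lemmas follow the arguments of \cite{DHL24, SY} and \cite[\S 2]{HS21}. By the decomposition theorem, $Ra_*\CC$ is a direct sum of shifts of simple perverse sheaves, which we call its \emph{summands}.

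\begin{lemma}\label{lem:euler}
Every summand $\mathcal{P}$ of $Ra_*\CC$ has $\chi(A,\mathcal{P}) = 0$.
\end{lemma}

\begin{proof}
Let $\CC_s$ be the rank one local system on $A$ defined by the connection $d + s\omega$. Filtering the twisted de Rham complex of $X$ by powers of $s$ gives a spectral sequence whose first differential is $\omega\wedge$ on $H^*(X,\CC)$. Hence $H^*(X,a^*\CC_s) = 0$ for small $s \neq 0$. So $H^*(A,\mathcal{P}\otimes\CC_s) = 0$, and twisting by $\CC_s$ does not change the Euler characteristic.
\end{proof}

\begin{lemma}\label{lem:divisor}
If $a$ contracts a divisor to a point, or if $a(X)$ is a curve, then $A$ is an elliptic curve and every fiber of $a$ is reduced and irreducible.
\end{lemma}

\begin{proof}
Let $D$ be a prime divisor contracted to a point. Then $\omega$ pulls back to zero on a resolution of $D$, so $\omega\wedge[D] = 0$. By exactness $[D] = \omega\wedge\alpha$ for some $\alpha$, and therefore $[D]^2 = 0$. If $\dim a(X) \ge 2$, this contradicts the Hodge index theorem on a general complete intersection surface. So in both cases $a(X)$ is a curve.

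Any two holomorphic $1$-forms now have zero wedge product, so exactness in degree $1$ gives $\dim A = 1$. In particular $a$ has connected fibers. Every component of a fiber has square zero, so the fibers are irreducible by Zariski's lemma.

Suppose that the fiber over $y$ has multiplicity $m \ge 2$. Choose a finite cover $C \to A$ branched only over $y$, with all ramification indices over $y$ equal to $m$. The normalization of $X\times_A C$ is a connected \'etale cover of $X$. Since $g(C) \ge 2$, its complex is not exact in degree $1$, a contradiction.
\end{proof}

\begin{prop}\label{prop:reduction}
Suppose in addition that every holomorphic $1$-form on $X$ has a zero. Then there are a Zariski open set $U \subset X$ and a regular function $t$ on $U$ with reduced zero divisor $U_0$, whose critical locus $Z$ is nonempty, projective, contained in $U_0$, and satisfies $H^*(Z,\phi_t\Q) = 0$.
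\end{prop}

\begin{proof}
By \cite{FK00}, the Euler characteristic of a perverse sheaf on $A$ counts, with positive multiplicities, the points where its singular support meets the graph of a general invariant $1$-form. By Lemma~\ref{lem:euler}, the graph of a very general $\eta \in H^0(A,\Omega^1_A)$ therefore misses the singular support of $Ra_*\CC$. Moreover, such an $\eta$ is nonzero on each of the countably many nonzero abelian subvarieties of $A$. It follows that $a$ contracts every curve in the zero locus $Z(a^*\eta)$, so $a(Z(a^*\eta))$ is a nonempty finite set. Let $y$ be one of its points and put $Z = Z(a^*\eta)\cap a^{-1}(y)$.

Let $I$ be the ideal generated by the coefficients of $a^*\eta$. Near $a^{-1}(y)$ we have $\m_y^k\cO_X \subset I$ for some $k \ge 1$. Choose $t \in \m_y \subset \cO_{A,y}$ with $dt \equiv \eta$ modulo $\m_y^{k+1}$, and write $t$ also for its pullback to $X$. The Jacobian ideal $J$ of $t$ satisfies $J \subset I \subset J + \m_y I$. By Nakayama's lemma, $J = I$ near the fiber. So the critical locus of $t$ on a suitable neighborhood $U$ of the fiber is $Z$.

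The covector $dt(y) = \eta(y)$ is not in the singular support of $Ra_*\CC$. By \cite[\S 8.6]{KS90} and proper base change,
\[ H^*(Z,\phi_t\CC) = H^*\big((\phi_t Ra_*\CC)_y\big) = 0. \]
Finally, a multiple component of $U_0$ would lie in $Z$ and so be contracted by $a$. Then $A$ would be a curve with local coordinate $t$, and the fiber over $y$ would be nonreduced. This is excluded by Lemma~\ref{lem:divisor}.
\end{proof}

\subsection{The lowest Hodge piece}

Let $t$ be a regular function with reduced zero divisor $U_0$ on a smooth quasi-projective $n$-fold $U$. Assume that its critical locus $Z \subset U_0$ is nonempty and projective. The vanishing cycles underlie a mixed Hodge module $M$ supported on $Z$ \cite{Sai90}, and $M \neq 0$ by \cite{AC73}. The filtered right $\mathcal{D}$-module of $M$ splits according to the eigenvalues of the monodromy, as $\bigoplus_{0\le\beta<1}M_\beta$. The next lemma comes from Saito's microlocal $V$-filtration \cite{Sai94}; compare \cite{SchY}. Let $c \le 1$ be the log canonical threshold of $U_0$.

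\begin{lemma}\label{lem:lowest}
There are an index $\beta$ and a nonempty closed subscheme $Z' \subset U$ supported in $Z$ with the following properties.
\begin{enumerate}
\item The first nonzero step of the Hodge filtration of $M_\beta$ is $\omega_U\otimes\cO_{Z'}$.
\item If $(U,U_0)$ is not plt, then $Z'$ is the reduced union of the log canonical centers of $(U,cU_0)$ of codimension at least $2$.
\item If $H^*(Z,\phi_t\Q) = 0$, then $H^*(Z',\omega_U) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{B} = \bigoplus_{j\ge0}\cO_U\partial^j\delta$ be the direct image of $\cO_U$ under the graph embedding of $t$, and let $F_p$ be the sum of the terms with $j \le p$. Let $V^\bullet$ be the decreasing Kashiwara--Malgrange filtration. It satisfies $\partial V^\beta \subset V^{\beta-1}$, and by \cite{BS05}
\[ F_0\cap V^\beta = \mathcal{J}\big((\beta-\epsilon)U_0\big)\,\delta \qquad (\beta > 0,\ 0 < \epsilon \ll 1). \]
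We have $M_\beta = \omega_U\otimes\Gr_V^\beta\mathcal{B}$, and up to a shift its Hodge filtration is induced by $F$.

(1) Take the lexicographically smallest pair $(p,\beta)$ with $0 \le \beta < 1$ and $F_p\Gr^\beta_V\mathcal{B} \neq 0$. For $j < p$ we have $F_j\cap V^0 = F_j\cap V^1$. Starting from $F_0 \subset V^0$ and applying $\partial$ repeatedly, we get $F_{p-1} \subset V^1$ and $F_p \subset V^0$. By minimality of $\beta$, in fact $F_p \subset V^\beta$. So $F_p\Gr^\beta_V\mathcal{B}$ is generated over $\cO_U$ by $\partial^p\delta$, and hence has the form $\cO_{Z'}$.

(2) If $c < 1$, then $(p,\beta) = (0,c)$ and $Z'$ is defined by $\mathcal{J}(cU_0)$. This is the reduced ideal of the union of all log canonical centers. None of them is a divisor, because $U_0$ is reduced.

If $c = 1$, then $F_0 \subset V^1$ and $\omega_U\otimes F_0\Gr^1_V\mathcal{B} = \omega_{U_0}$. Consider the exact sequence of mixed Hodge modules
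\[ 0 \to \Q^H_{U_0}[n-1] \to \psi_{t,1}\Q^H_U[n] \to \phi_{t,1}\Q^H_U[n] \to 0. \]
The first Hodge step of the middle term is $\omega_{U_0}$. The corresponding step of the left term is the top Du Bois complex of $U_0$ \cite{Sai00}, namely $\mu_*\omega_{\widetilde U_0}$ for a resolution $\mu : \widetilde U_0 \to U_0$. By strictness,
\[ \omega_U\otimes F_1\Gr^0_V\mathcal{B} = \omega_{U_0}/\mu_*\omega_{\widetilde U_0} = \omega_U\otimes\cO_U/\mathrm{adj}(U_0). \]
Since $(U,U_0)$ is log canonical, the adjoint ideal is the reduced ideal of the union of the centers of codimension at least $2$. This union is nonempty when the pair is not plt, so $(p,\beta) = (1,0)$.

(3) Since $Z$ is projective, Saito's direct image theorem shows that the hypercohomology of $\Gr^F\mathrm{DR}(M)$ is the associated graded of the cohomology of $M$, which is zero. The sheaf in (1) is the lowest graded piece of $\mathrm{DR}(M_\beta)$, hence a direct summand of $\Gr^F\mathrm{DR}(M)$.
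\end{proof}

\section{Log Canonical Centers on $4$-Folds}

The goal of this section is the following nonvanishing statement. For a single minimal center it is a short Riemann--Roch argument, as in \cite{Kaw00}. In our application the divisor cannot be perturbed to isolate one center, so we must treat the whole union.

\begin{theorem}\label{thm:centers}
Let $(U,D)$ be a log canonical pair, with $U$ a smooth quasi-projective $4$-fold and $D$ an effective $\Q$-divisor. Let $Z'$ be a nonempty reduced union of log canonical centers of dimension at most $2$. Assume that $Z'$ is projective and contains no rational curve. If $L$ is an ample line bundle on $Z'$ with $L \sim_\Q (K_U+D)|_{Z'}$, then $\chi(Z',L) > 0$.
\end{theorem}

We use the following facts about the centers of a log canonical pair.
\begin{enumerate}
\item[(C1)] An intersection of centers is a union of centers. A union of centers is seminormal. A center is normal away from the centers it strictly contains \cite{Amb11, Kol13}. The formation of centers commutes with \'etale base change, so these statements apply also to local branches.
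\item[(C2)] Let $W$ be the normalization of a projective center $V$. There is a resolution $p : Y \to W$ on which the pullback of $K_U+D$ is $\Q$-linearly equivalent to $K_Y+B_Y+M_Y$. Here $M_Y$ is nef, $B_Y$ has simple normal crossing support and coefficients at most $1$, and $p_*B_Y$ is effective. The set $p(B_Y^{=1})$ is the preimage in $W$ of the union of the centers strictly contained in $V$. See \cite[Theorem 1.1]{FL18} and \cite[Theorem 1.7]{Fuj22}.
\end{enumerate}

\subsection{Surfaces without rational curves}

\begin{lemma}\label{lem:surface}
Let $W$ be a normal projective surface without rational curves. Then $K_W$ is nef and $\chi(\cO_W) \ge 0$. If $\chi(\cO_W) = 0$, then $W$ is smooth.
\end{lemma}

\begin{proof}
Let $p : Y \to W$ be the minimal resolution. Every rational curve on $Y$ is exceptional, so $K_Y$ is nef by the cone theorem. Hence $K_W = p_*K_Y$ is nef and $\chi(\cO_Y) \ge 0$. We have $\chi(\cO_W) = \chi(\cO_Y) + h^0(R^1p_*\cO_Y)$. If this is zero, then $W$ has rational singularities and $\chi(\cO_Y) = 0$. A surface with $K_Y$ nef and $\chi(\cO_Y) = 0$ has an \'etale cover which is an abelian surface or a product of curves of positive genus. So $Y$ has no rational curves, and $p$ is an isomorphism.
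\end{proof}

\begin{lemma}\label{lem:nonklt}
Let $W$ be as in Lemma~\ref{lem:surface}, and let $\Theta = \sum\theta_iC_i$ be an effective $\Q$-divisor with all $\theta_i < 1$. If $(W,\Theta)$ fails to be klt at $n$ smooth points of $W$, then $(K_W+\Theta)\cdot\Theta \ge \frac{50}{49}n$.
\end{lemma}

\begin{proof}
We expand
\[ (K_W+\Theta)\cdot\Theta = \sum_i\theta_i(1-\theta_i)K_W\cdot C_i + \sum_i\theta_i^2(K_W+C_i)\cdot C_i + \sum_{i\neq j}\theta_i\theta_j\,C_i\cdot C_j. \]
Since $K_W$ is nef and no $C_i$ is rational, this is at least $\sum_w Q_w$, where $w$ runs over the smooth points of $W$ and
\[ Q_w = \sum_i 2\theta_i^2\,\delta_w(C_i) + \sum_{i\neq j}\theta_i\theta_j\,(C_i\cdot C_j)_w \ \ge\ 0. \]
Here $\delta_w$ is the delta invariant. Let $w$ be a non-klt point, and let $C_1$ be a component through $w$ whose coefficient $\theta$ is largest.

Suppose that $\theta > 5/7$. If $C_1$ is singular at $w$, then $Q_w \ge 2\theta^2 > 50/49$. If it is smooth there, inversion of adjunction gives $((\Theta-\theta C_1)\cdot C_1)_w \ge 1$, so $Q_w \ge 2\theta > 10/7$.

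Suppose that $\theta \le 5/7$. The log canonical threshold of $\Theta$ at $w$ is computed by a weighted blowup \cite{Kwk17}, say with weights $(\alpha,\beta)$ and valuation $v$. Thus $v(\Theta) \ge \alpha+\beta$. Put $v_i = v(C_i)$. Intersection theory and adjunction on the weighted blowup give
\[ (C_i\cdot C_j)_w \ge \frac{v_iv_j}{\alpha\beta}, \qquad 2\delta_w(C_i) \ge \frac{v_i(v_i-\alpha-\beta+1)}{\alpha\beta}. \]
Therefore
\[ Q_w \ge \frac{v(\Theta)\big(v(\Theta)-\theta(\alpha+\beta)\big)}{\alpha\beta} \ge (1-\theta)\frac{(\alpha+\beta)^2}{\alpha\beta} \ge \frac87. \qedhere \]
\end{proof}

\subsection{The Riemann--Roch computation}

\begin{proof}[Proof of Theorem~\ref{thm:centers}]
\emph{Step 1: notation.} Let $T$ be the reduced union of the centers of dimension at most $1$ in $Z'$, and let $P \subset T$ be the set of $0$-dimensional centers. Let $\nu : W \to Z'$ be the disjoint union of the normalizations of the $2$-dimensional components. Any of these may be empty. By (C1), $\nu$ is an isomorphism over $Z'\setminus T$, and $T\setminus P$ is a smooth curve.

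Let $T_W = \nu^{-1}(T)$ with its reduced structure, let $B$ be its $1$-dimensional part, and let $P_W = \nu^{-1}(P)$. Applying (C1) to local branches shows that the isolated points of $T_W$ lie in $P_W$. Since $Z'$ is seminormal, there is an exact sequence
\begin{equation}\label{eq:pushout}
0 \to \nu_*I_{T_W} \to \cO_{Z'} \to \cO_T \to 0.
\end{equation}

By (C2), on $W$ we can write
\[ L \equiv K_W+B+\Delta, \qquad \Delta = \Delta_0+p_*M_Y, \]
where $\Delta_0$ is effective, has coefficients less than $1$, and has no component in common with $B$. In particular, $\Delta$ has nonnegative degree on each component of $B$.

By the negativity lemma, $(W,B)$ is log canonical. Hence $B$ is a nodal curve, and $K_W+B$ restricts on the normalization of $B$ to the canonical class plus the different. The coefficients of the different lie in $[0,1]$. They equal $1$ over the nodes and $0$ where $W$ and $B$ are both smooth \cite[Theorem 2.31 and \S 4.1]{Kol13}. For $w \in T_W$, let $b_w \in \{0,1,2\}$ be the number of branches of $B$ at $w$. Then $e(T_W,w) = b_w$.

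Let $n$ be the number of isolated points of $T_W$ at which $W$ is smooth. We claim that
\begin{equation}\label{eq:isolated}
(K_W+\Delta)\cdot\Delta \ge \tfrac{50}{49}\,n.
\end{equation}
Fix an ample divisor $H$ on $Y$. For rational $\epsilon > 0$, take a general effective $N \sim_\Q M_Y+\epsilon H$ with small coefficients, and put $\Theta = \Delta_0+p_*N$. Then
\[ p^*(K_W+B+\Theta) = K_Y+B_Y+N+\epsilon(p^*p_*H-H), \]
and the last two terms are effective. So $(W,\Theta)$ is not klt at the isolated points of $T_W$. Now apply Lemma~\ref{lem:nonklt} and let $\epsilon \to 0$.

\smallskip
\emph{Step 2: embedding dimension.} For every $x \in T$ we have
\begin{equation}\label{eq:embdim}
e(T,x) + \sum_{\nu(w)=x}\big(e(W,w)-b_w\big) \le e(Z',x) \le 4.
\end{equation}
Indeed, by \eqref{eq:pushout} the kernel of the surjection from the cotangent space of $Z'$ to that of $T$ is spanned by $\nu_*I_{T_W}$. The image of this ideal in $\bigoplus_w\m_w/\m_w^2$ has dimension $\sum_w\big(e(W,w)-e(T_W,w)\big)$.

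\smallskip
\emph{Step 3: the formula.} Let $C \subset T$ be an irreducible curve. Let $g_C \ge 1$ be the genus of its normalization $\widehat C$, and let $a_C$ be the number of points of $\widehat C$ over $P$. By (C2),
\[ d_C := L\cdot C-(2g_C-2+a_C) \ge 0. \]
Since $T$ is seminormal,
\[ \chi(T,L) = \#P + \sum_C(g_C-1+d_C). \]

Let $B_C$ be the union of the components of $B$ that dominate $C$, and let $\widehat B_C$ be obtained by normalizing $B_C$ at the points of $P_W$. Let $a'_C$ be the number of points of $\widehat B_C$ over $P$, and let $m_C \ge 0$ be the degree of $\widehat B_C \to \widehat C$. Define $r_C$ by
\[ \deg\omega_{\widehat B_C}+a'_C = m_C(2g_C-2+a_C)+r_C. \]
By the Hurwitz formula, $r_C$ is the total ramification over $C\setminus P$ plus twice the number of nodes of $\widehat B_C$. So $r_C \ge 0$, and at most $r_C$ points of $C\setminus P$ have fewer than $m_C$ preimages. Applying \eqref{eq:embdim} at a general point of $C$ gives $m_C \le 3$.

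Riemann--Roch gives
\begin{align*}
\chi(T_W,L) &= \#P_W+\tfrac12\sum_C\big(m_C\,L\cdot C+m_Cd_C-r_C-a'_C\big), \\
\chi(W,L) &= \chi(\cO_W)+\tfrac12\,L\cdot(B+\Delta).
\end{align*}
We also have
\[ \sum_C m_C\,L\cdot C = L\cdot B, \qquad \sum_C a'_C = \sum_{w\in P_W}b_w, \qquad L\cdot\Delta = (K_W+\Delta)\cdot\Delta+\Delta\cdot B. \]

We introduce two correction terms, which cancel in the total. For $x \in P$, let $n_x$ be the number of points over $x$ counted by $n$. Put $u_x = 1$ if $T$ is a smooth curve at $x$ and there are three points over $x$ at which both $W$ and $B$ are smooth. Put $u_x = 0$ otherwise. Let $u_C = \sum_{x\in P\cap C}u_x$, and note that $u_C = 0$ unless $m_C = 3$. Then \eqref{eq:pushout} yields
\begin{equation}\label{eq:formula}
2\chi(Z',L) = 2\chi(\cO_W)+\big((K_W+\Delta)\cdot\Delta-n\big)+\sum_C(2g_C-2)+\sum_C E_C+\sum_{x\in P}E_x,
\end{equation}
where
\begin{align*}
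E_C &= (2-m_C)d_C+r_C+\Delta\cdot B_C-u_C, \\
E_x &= 2+n_x+u_x-\sum_{\nu(w)=x}(2-b_w).
\end{align*}

\smallskip
\emph{Step 4: every term of \eqref{eq:formula} is nonnegative.} For the first three terms, this follows from Lemma~\ref{lem:surface}, from \eqref{eq:isolated}, and from $g_C \ge 1$.

Next we show that $E_x \ge 0$. We may assume that $\sum_w(2-b_w) \ge 3$. Since $e(W,w) \ge 2$, inequality \eqref{eq:embdim} leaves two cases. If $e(T,x) = 0$, there are exactly two points over $x$, both smooth on $W$ and with $b_w = 0$, so $E_x = 0$. If $e(T,x) = 1$, the sum equals $3$ and $W$ is smooth at every point over $x$. Then either some $b_w$ is $0$, so $n_x \ge 1$, or three of the $b_w$ equal $1$, so $u_x = 1$. In both situations $E_x \ge 0$.

Finally we show that
\begin{equation}\label{eq:EC}
E_C \ge \tfrac23\,\Delta\cdot B_C \ge 0.
\end{equation}
This is clear if $m_C \le 2$. Let $s_C$ be the number of points of $B_C\cap P_W$ at which $W$ and $B$ are both smooth, so that $s_C \ge 3u_C$. Suppose that $m_C = 3$. If a point of $C\setminus P$ has three preimages, then $W$ is smooth at all of them by \eqref{eq:embdim}. So $B_C\setminus P_W$ contains at most $2r_C$ singular points of $W$. By adjunction,
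\[ (K_W+B)\cdot B_C \le \deg\omega_{\widehat B_C}+(a'_C-s_C)+2r_C = 3(L\cdot C-d_C)+3r_C-s_C. \]
As $L\cdot B_C = 3\,L\cdot C$, we get $\Delta\cdot B_C \ge 3(d_C-r_C+u_C)$. This proves \eqref{eq:EC}.

\smallskip
\emph{Step 5: the terms are not all zero.} Suppose that they are. Then $W$ is smooth by Lemma~\ref{lem:surface}. By \eqref{eq:isolated} we have $n = 0$ and $(K_W+\Delta)\cdot\Delta = 0$. Every $C$ has $g_C = 1$, and $\Delta\cdot B_C = 0$ by \eqref{eq:EC}.

On the smooth surface $W$, adjunction gives $\Delta\cdot B_C = m_Cd_C-r_C+s_C$. Hence
\[ 0 = E_C = 2d_C+s_C-u_C, \]
and so $d_C = s_C = 0$. Together with $n = 0$, this shows that $b_w = 2$ for every $w \in P_W$. Then $E_x = 2$ for every $x \in P$, so $P$ is empty. Now every curve $C \subset T$ has $L\cdot C = 0$. Since $L$ is ample, $T$ is empty.

Thus $Z' = W$ is smooth, $L \equiv K_W+\Delta$, and $L\cdot\Delta = 0$. As $\Delta$ is pseudoeffective and $L$ is ample, $\Delta \equiv 0$. So $K_W$ is ample, which contradicts $\chi(\cO_W) = 0$.
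\end{proof}

\section{Abelian Fibrations without Rational Curves}

For $4$-folds that are not of general type we need a structure result. It is a variant of theorems of Koll\'ar \cite[\S 6]{Kol93} and H\"oring \cite{Hor13}, who assume respectively that the fundamental group is generically large on the fibers and that $\Omega^1_X$ is nef. We use repeatedly that a rational map from a regular scheme to a projective variety without rational curves is a morphism \cite[VI.1.9]{Kol96}.

\begin{prop}\label{prop:abelian}
Let $X$ be a smooth projective variety without rational curves. Assume that $K_X$ is semiample and that the general fiber of its Iitaka fibration $h : X \to Y$ is an \'etale quotient of an abelian variety. Then some connected finite \'etale cover $X' \to X$ is an abelian scheme over a smooth projective variety $Y'$, and $X' \to Y$ factors through a generically finite morphism $Y' \to Y$.
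\end{prop}

\begin{proof}
Let $X^\circ$ be the preimage of a small dense open subset of $Y$. For $x \in X^\circ$, the fundamental group of the fiber through $x$ contains the lattice of translations as a characteristic subgroup of finite index. The corresponding pointed cover is an abelian variety $A_x$, with a finite map $\varphi_x : A_x \to X$ sending $0$ to $x$. These fit together into an abelian scheme $\cA^\circ \to X^\circ$ and a morphism $\varphi : \cA^\circ \to X$.

\smallskip
\emph{Step 1: $\cA^\circ$ extends to an abelian scheme $\pi : \cA \to X$.} By \cite[\S 4]{Gro66}, it suffices to show that $H_1(A_x,\Q)$ has trivial monodromy around each prime divisor $D \subset X\setminus X^\circ$. The locus of fibers of $h$ of excess dimension is uniruled \cite[Theorem 2]{Kaw91}, hence empty. So $h(D)$ is a divisor. Cutting $Y$ by a general curve through a general point of $h(D)$, we obtain a regular scheme $X_R$ over $R = \CC[[s]]$. Choose a connected Galois \'etale cover $A'$ of its generic fiber, with group $\Gamma$, such that $A'$ is an abelian variety with semistable reduction over a finite extension of $\CC((s))$.

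Suppose that the reduction has positive toric rank. Then $A'$ has a regular projective model all of whose special components are uniruled \cite{Kun98}. The map $A' \to X$ extends to this model. The pullback of an ample class has positive top self-intersection on the fibers, so some special component maps generically finitely onto its image in $X$. This produces rational curves in $X$, a contradiction.

Hence $A'$ extends to an abelian scheme $\cA'$, on which $\Gamma$ acts. The map $\cA' \to X_R$ is a morphism. It is finite, because a line bundle on an abelian scheme that is ample on the generic fiber is ample on every fiber. Therefore $X_R = \cA'/\Gamma$. The inertia group along $D$ acts trivially on the special fiber of $\cA'$, and so on its first homology. This action is the local monodromy around $D$, which is therefore trivial.

\smallskip
\emph{Step 2: the cover.} The map $\varphi$ extends to $\cA$. Let $\cH$ be the pullback under $\varphi$ of an ample line bundle on $X$. It is $\pi$-ample and defines a polarization $\lambda : \cA \to \cA^\vee$. The line bundle $\cH\otimes[-1]^*\cH^{-1}$ defines a section $\sigma$ of $\cA^\vee \to X$.

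Let $x \in X^\circ$, $\alpha \in A_x$ and $x' = \varphi(\alpha)$. Then $A_{x'}$ is $A_x$ with its origin moved to $\alpha$. This gives an isomorphism of abelian schemes $\pi^*\cA \cong \varphi^*\cA$ over $\cA^\circ$, which extends over the smooth variety $\cA$. Under this identification $\varphi_{x'}(\gamma) = \varphi_x(\gamma+\alpha)$, and therefore
\[ \sigma(\varphi(\alpha)) = \sigma(\pi(\alpha))+2\lambda(\alpha) \]
on all of $\cA$.

Let $Y' \subset X$ be the zero scheme of $\sigma$ and put $X' = \varphi^{-1}(Y')$. By the last formula, $\pi : X' \to X$ is the pullback of the isogeny $2\lambda$ along $-\sigma$. So it is finite and \'etale. The involution of $\cA$ that sends $\alpha \in A_x$ to $-\alpha \in A_{\varphi(\alpha)}$ exchanges $\pi$ and $\varphi$. It identifies $X' \to Y'$ with the abelian scheme $\cA|_{Y'}$. Since $X'$ is smooth, so is $Y'$. We conclude by passing to a connected component. The last assertion holds because $h\circ\pi = h\circ\varphi$ and $\dim Y' = \dim Y$.
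\end{proof}

\section{Main results}

We recall two standard facts about a smooth projective curve of genus $g \ge 1$. First, a simple perverse sheaf on it has nonnegative Euler characteristic, and this is zero only if $g = 1$ and the sheaf is a shifted local system. Second, a polarizable variation of Hodge structure on an elliptic curve has constant period map, so its Hodge bundles are unitary flat.

\begin{theorem}\label{thm:local}
Let $t$ be a regular function with reduced zero divisor $U_0$ on a smooth quasi-projective $4$-fold $U$. Suppose that the critical locus $Z$ of $t$ is nonempty, projective, and contained in $U_0$. If $K_U|_Z$ is ample and $Z$ contains no rational curve, then $H^*(Z,\phi_t\Q) \neq 0$.
\end{theorem}

\begin{proof}
Suppose that $H^*(Z,\phi_t\Q) = 0$, and let $M$, $\beta$ and $Z'$ be as in Lemma~\ref{lem:lowest}. Then $\chi(Z',K_U) = 0$. If $(U,U_0)$ is not plt, this contradicts Theorem~\ref{thm:centers} for the pair $(U,cU_0)$, because $U_0$ is a principal divisor.

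So $(U,U_0)$ is plt. Then $U_0$ is normal and $\dim Z \le 1$. The weight graded pieces of $M$ are direct sums of pure Hodge modules, each supported at a point or pushed forward from the normalization of a curve in $Z$. These curves have positive genus, so each module has nonnegative Euler characteristic. The sum of the Euler characteristics is zero. Hence each module is the direct image of a variation of Hodge structure under a normalization map $\nu : \widehat C \to Z$ with $\widehat C$ elliptic.

The weight filtration is compatible with the decomposition by eigenvalues. It therefore filters the first Hodge step $\omega_U\otimes\cO_{Z'}$ of $M_\beta$, and each nonzero graded piece is a direct sum of sheaves $\nu_*\mathcal{E}$ with $\mathcal{E}$ unitary flat. The last nonzero graded piece is a quotient. So for some $\widehat C$ there is a nonzero map $\nu^*\omega_U \to \mathcal{E}$. This is impossible, since $\nu^*\omega_U$ has positive degree and $\mathcal{E}$ is semistable of degree zero.
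\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective $4$-fold containing no rational curve. A holomorphic $1$-form $\omega$ on $X$ has no zeros if and only if it is cohomologically nonvanishing. When this holds, either $K_X$ is torsion, or a finite \'etale cover of $X$ is an abelian scheme on whose fibers $\omega$ is nonzero.
\end{theorem}

\begin{proof}
Forms without zeros are cohomologically nonvanishing by \cite{GL87}. Conversely, let $\omega$ be cohomologically nonvanishing. The cone theorem shows that $K_X$ is nef. Since $X$ is an irregular $4$-fold, $K_X$ is semiample by \cite{Fuj10}. Let $h : X \to Y$ be the Iitaka fibration and $F$ a general fiber.

K3 surfaces contain rational curves. So if $1 \le \dim F \le 3$, the Beauville--Bogomolov decomposition shows that $F$ is an \'etale quotient of an abelian variety or of a simply connected Calabi--Yau $3$-fold. This leaves four cases.

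\begin{enumerate}
\item Suppose that $X$ is of general type. The exceptional locus of $h$ is uniruled \cite{Kaw91}, hence empty, so $K_X$ is ample. Every $1$-form on $X$ has a zero by \cite{PS14}. Proposition~\ref{prop:reduction} then contradicts Theorem~\ref{thm:local}.

\item Suppose that $F$ is an \'etale quotient of a simply connected Calabi--Yau $3$-fold. Then $h^1(\cO_F) = h^2(\cO_F) = \chi(\cO_F) = 0$, so $K_F$ is trivial. The Albanese map of $X$ contracts $F$. By Lemma~\ref{lem:divisor}, $Y$ is an elliptic curve, $h$ is the Albanese map, and all fibers are integral. Consequently $h_*\omega_X$ is a line bundle and $\omega_X \cong h^*h_*\omega_X$. By Lemma~\ref{lem:euler}, the variation $R^3h_*\Q$ on the smooth locus extends over all of $Y$. Its top Hodge bundle is $h_*\omega_X$ by \cite[Theorem 2.6]{Kol86}, and so $h_*\omega_X$ has degree zero. This contradicts $\kappa(X) = 1$.

\item Suppose that $Y$ is a point. Then $K_X$ is torsion. The form $\omega \neq 0$ is parallel for a Ricci-flat K\"ahler metric, so it has no zeros.

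\item Suppose that $1 \le \dim Y \le 3$ and $F$ is an \'etale quotient of an abelian variety. Let $X' \to Y'$ be the abelian scheme of Proposition~\ref{prop:abelian}. If $\omega$ is nonzero on one fiber, then it is nonzero on all fibers, because its cohomology class is a flat section. It then has no zeros, as required.

Otherwise $\omega$ is pulled back from a form on $Y'$. This form is again cohomologically nonvanishing: on every \'etale cover of $Y'$, the zero section makes its complex a direct summand of the complex of the induced cover of $X'$. Since $\dim Y' \le 3$, the results of \cite{Sch21, HS21} give a $1$-form without zeros on $Y'$. Its pullback to $X'$ has no zeros either.

On the other hand, $K_{X'}$ is $\Q$-linearly equivalent to the pullback of a big $\Q$-divisor on $Y'$. Let $f : X' \to \Alb_{Y'}$ be the natural map and let $H$ be ample on $\Alb_{Y'}$. Then $H^0(X',dK_{X'}-f^*H) \neq 0$ for some $d \ge 1$. By \cite[Theorem 2.1]{PS14}, this implies that every $1$-form pulled back along $f$ has a zero, a contradiction. \qedhere
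\end{enumerate}
\end{proof}

\begin{cor}\label{cor:main}
The three assertions of Corollary~\ref{intro:cor} hold.
\end{cor}

\begin{proof}
(1) If $X$ fibers over the circle, it has a cohomologically nonvanishing form by \cite{Sch21}, and Theorem~\ref{thm:main} applies. The converse is Tischler's theorem applied to the real part of the form; see \cite{Kot22}.

(2) A hyperbolic $4$-fold has no rational curves. If it fibered over the circle, then in either alternative of Theorem~\ref{thm:main} it would receive a nonconstant map from an abelian variety. This is impossible.

(3) Let $E \to \PP^1$ be a double cover branched at four regular values of $g$. Then $X = Y\times_{\PP^1}E$ is smooth and contains no rational curves. Every connected finite \'etale cover $X'$ of $X$ is induced by an \'etale cover $E' \to E$. By the decomposition theorem, the direct image of $\CC_{X'}$ on $E'$ is a sum of shifted constant sheaves. So $H^*(X',\CC)$ is free over $H^*(E',\CC)$, and the pullback to $X$ of a nonzero $1$-form on $E$ is cohomologically nonvanishing. By Theorem~\ref{thm:main} it has no zeros. Hence $X \to E$ is smooth, and so is $g$.
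\end{proof}

\begin{cor}\label{cor:BK}
Let $f : X \to S$ be a projective morphism with connected fibers from a smooth $4$-fold onto a smooth algebraic curve. Suppose that a fiber $X_s$ has ample dualizing sheaf and that its singular locus contains no rational curve. If every $R^if_*\ZZ$ is locally constant near $s$, then $f$ is smooth along $X_s$.
\end{cor}

\begin{proof}
The specialization map on $H^6(-,\ZZ)$ records the multiplicities of the components of $X_s$. It is an isomorphism, so $X_s$ is reduced. The vanishing cohomology of a local parameter at $s$ is zero by hypothesis. By Theorem~\ref{thm:local}, applied over an affine neighborhood of $s$, the critical locus is empty.
\end{proof}

\end{document}
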